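\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The optimal constant in the $p$-adic Riemann existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gabber and L\"utkebohmert, a finite \'etale cover of degree
$d$ of a $p$-adic annulus becomes a Kummer cover once both radii are moved
inwards by a factor depending only on $p$ and $d$. We show that the factor
$d^d$ suffices, and that it is optimal exactly when $d$ is a power of $p$. For
odd $p$ we compute the optimal factor for all $d<p^{(p+7)/2}$. For arbitrary
$p$ and $d$ we determine its logarithm to the base $p$ up to an error
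$O(d\log\log\log d)$.
\end{abstract}

\section{Introduction}

\subsection{The theorem of Gabber and L\"utkebohmert}

Let $K$ be a complete, algebraically closed nonarchimedean field of
characteristic zero and residue characteristic $p>0$. We write $v$ for its
valuation, with $v(p)=1$, and put $|x|=p^{-v(x)}$. An open interval $I=(a,b)$,
possibly unbounded, defines the analytic annulus
\[
   A_I:=\{\,x \mid a<v(x)<b\,\}.
\]
By a \emph{cover} of $A_I$ we mean a finite \'etale morphism $Y\to A_I$. A
cover is \emph{Kummer} if it is a disjoint union of covers of the form
$z^n=x$.

Over the complex numbers every finite cover of an annulus is Kummer. Over $K$
this fails, because of wild ramification. The following substitute is the main
local ingredient of the $p$-adic Riemann existence theorem.

\begin{thm}[Gabber, L\"utkebohmert] \label{GL}
For every $d\geq 1$ there is a number $\beta\geq 0$, depending only on $p$ and
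$d$, such that every cover of $A_{(a,b)}$ of degree at most $d$ is Kummer over
$A_{(a+\beta,b-\beta)}$.
\end{thm}

Gabber's proof is unpublished. L\"utkebohmert's proof \cite{Lut} rests on a
study of the discriminant of the cover as a function of the radius. A further
treatment was given by Ramero \cite{Ram}.

We write $\beta_p(d)$ for the infimum of the numbers $\beta$ which are allowed
in Theorem \ref{GL}. This paper is concerned with the problem of computing
$\beta_p(d)$. For discs the analogous question is essentially answered by the
work of Dwork and Robba \cite{DR}: a cover of degree $d$ splits after the
radius is divided by $d\,p^{1/(p-1)}$, and the covers $y^{p^k}=1+x$ show that
this is sharp for $d=p^k$. For annuli one has $\beta_p(d)=0$ if $d<p$. We know
of no earlier determination of $\beta_p(d)$ in the wild range.

\subsection{The optimal constant}

Throughout the paper we set
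\[
   k:=\lfloor\log_p d\rfloor,\qquad N_j:=p^j\lfloor d/p^j\rfloor\quad(j\geq 0).
\]
Thus $N_j$ is the largest multiple of $p^j$ which does not exceed $d$.

\begin{thm} \label{intro}
Let $d\geq p$.
\begin{enumerate}
\item[(i)] We have $\beta_p(d)\leq kd$, with equality if and only if $p^k$
  divides $d$. In particular $p^{\beta_p(d)}\leq d^d$, with equality if and
  only if $d$ is a power of $p$.
\item[(ii)] If $p$ is odd and $d<p^{(p+7)/2}$, then
  \[
     \beta_p(d)=\max\bigl\{\,kN_k,\ (k-1)N_{k-1}+\tfrac12N_k\,\bigr\}.
  \]
\item[(iii)] For fixed $p$ we have $\beta_p(d)\sim d\log_p d$ as $d\to\infty$.
\end{enumerate}
\end{thm}

So the loss of radius, which is linear in $d$ for discs, can be as large as
$d^d$ for annuli. Theorem \ref{intro} follows from explicit lower and upper
bounds which hold for all $p$ and $d$ (Theorems \ref{lower} and \ref{upper}).
These bounds do not always agree, and we do not obtain the exact value of
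$\beta_p(d)$ for every pair $(p,d)$. Their difference is, however, only
$O(d\log\log\log d)$. Applied to a punctured disc, our results also control the
convergence of the Puiseux series of an algebraic function (Corollary
\ref{puiseux}).

\subsection{Truncating the different}

The wildness of a cover $Y\to A_I$ is measured by the valuation $\delta$ of the
differential form $dx/x$. This is a piecewise affine function on a skeleton of
$Y$. Above the skeleton of $A_I$ it is the different function of Cohen, Temkin
and Trushin \cite{CTT}, written additively. Summing it over the fibres, with
multiplicities, gives L\"utkebohmert's discriminant function, which is convex
and bounded and has integral slopes. Both of these tools are essential for us.

The discriminant alone does not record on which sheet the different grows. We
therefore apply the same summation to all the truncations
$\max(\delta-\lambda,0)$. This shows that the different can grow at the slowest
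possible rate only along a single edge of the skeleton. Beyond that edge a
suitable truncated discriminant has slope at least two, which explains the
coefficient $\frac12$ in Theorem \ref{intro} (ii).

\section{Preliminaries} \label{prelim}

We recall what we need about analytic curves over $K$, in the sense of
Berkovich. General references are \cite{BL} and \cite{BPR}.

\subsection{} \label{units}

Let $U$ be an open annulus with coordinate $z$. Its skeleton is an open
interval, parametrized by $v(z)$. At a point of the skeleton, the valuation of
a Laurent series is the minimum of the valuations of its terms. Every
invertible function on $U$ has the form
\begin{equation} \label{unit}
    u=cz^n(1+h),\qquad c\in K^\times,\quad n\in\mathbb Z,\quad
    |h|<1\text{ on }U,
\end{equation}
where $cz^n$ is a term of its Laurent series which strictly dominates all other
terms. If $n\neq 0$, then $u$ is a finite map of degree $|n|$ from $U$ onto an
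annulus. An invertible function on an open disc has constant valuation.

For $u$ as in \eqref{unit} we have
\begin{equation} \label{dlog}
   \frac{du}{u}=\Bigl(n+z\frac{d}{dz}\log(1+h)\Bigr)\frac{dz}{z}.
\end{equation}
The second summand in the bracket has no constant term. It equals $zh'/(1+h)$,
so its absolute value on the skeleton is less than $1$. Taking $n=\pm1$, we see
that for a differential form $\omega$ on $U$ the function
$v(\omega/(dz/z))$ on the skeleton does not depend on the choice of $z$.

\begin{rem} \label{glue}
A connected Kummer cover of $A_I$ remains connected over every nonempty open
subinterval of $I$. It follows that a cover which is Kummer over each member of
an increasing sequence of intervals is Kummer over their union. Indeed, the
connected components over the various intervals correspond bijectively, and so
do the $n$th roots of $x$ on corresponding components of degree $n$.
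\end{rem}

\subsection{} \label{skeleton}

Let $Y$ be a smooth, strictly affinoid curve with Shilov boundary $\partial Y$.
By the semistable reduction theorem there is a finite set $V\supset\partial Y$
of points of type $2$ such that $Y\setminus V$ is a disjoint union of open
discs and finitely many open annuli. The set $V$ and the skeleta of these
annuli are the vertices and the open edges of a finite metric graph
$\Gamma\subset Y$. Each of the discs is attached to one vertex.

For $y\in V\setminus\partial Y$ let $C_y$ be the smooth projective residue
curve at $y$, let $g(y)$ be its genus, and put
\[
    \kappa(y):=2g(y)-2+\operatorname{val}(y),
\]
where $\operatorname{val}(y)$ is the valence of $y$ in $\Gamma$. We always
choose $V$ minimal. Since $Y$ has no proper component, a vertex
$y\notin\partial Y$ with $\kappa(y)\leq0$ could be removed by contracting
$C_y$. Hence
\begin{equation} \label{stable}
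    \kappa(y)\geq 1\qquad\text{for all }y\in V\setminus\partial Y.
\end{equation}

\begin{prop} \label{slope}
Let $u$ be an invertible function and $\omega$ a nowhere vanishing regular
differential form on $Y$.
\begin{enumerate}
\item[(i)] The function $v(u)$ is continuous on $\Gamma$ and affine with
  integral slope on each edge. At each $y\in V\setminus\partial Y$ its outgoing
  slopes add up to $0$.
\item[(ii)] The functions $v(\omega/(dz/z))$ on the edges are affine with
  integral slopes, and they extend to a continuous function $\delta$ on
  $\Gamma$. At each $y\in V\setminus\partial Y$ the outgoing slopes of $\delta$
  add up to $\kappa(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
These are the standard slope formulas; see \cite{BPR} for (i) and
\cite{KRZ}, \cite{CTT} for (ii). We recall the argument for (ii). The relative
dualizing sheaf of the semistable formal model given by $V$ is generated by
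$dz/z$ at a node. The valuation of $\omega$ with respect to this sheaf is
therefore a continuous extension $\delta$. A constant multiple of $\omega$
reduces to a nonzero rational form $\bar\omega$ on $C_y$. It has neither a zero
nor a pole at the points corresponding to discs. At a point corresponding to an
edge on which $\delta$ has outgoing slope $s$, its order is $s-1$. Hence
$\sum(s-1)=2g(y)-2$.
\end{proof}

\section{Truncated discriminants} \label{trunc}

\subsection{} \label{setup}

Fix a cover of $A_I$ of degree at most $d$, and a compact interval
$[a',b']\subset I$ whose endpoints are rational. Let $Y$ be the inverse image
of the closed annulus $a'\leq v(x)\leq b'$, and choose $V$ and $\Gamma$ as in
\S\ref{skeleton}. The function $x$ is invertible on $Y$. Since the cover is
\'etale, the form $\omega:=dx/x$ vanishes nowhere on $Y$. Proposition
\ref{slope} provides two functions on $\Gamma$, namely
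\[
     \tau:=v(x)\qquad\text{and}\qquad\delta .
\]
The set $\partial Y$ lies over the boundary of the closed annulus. So the slope
formulas and \eqref{stable} apply to every vertex $y$ with $a'<\tau(y)<b'$.

We orient each edge $e$ so that $\tau$ does not decrease along it. Let
$n_e\geq0$ and $s_e$ denote the slopes of $\tau$ and $\delta$ on $e$.

\begin{defn}
An edge $e$ with $n_e>0$ is called \emph{rising}, \emph{flat} or
\emph{falling} according as $s_e>0$, $s_e=0$ or $s_e<0$. A number
$t\in(a',b')$ is \emph{regular} if $t\notin\tau(V)$. An edge $e$ \emph{lies
over} a regular number $t$ if $t\in\tau(e)$. In this case $n_e>0$, and we write
$\delta_e(t)$ for the value of $\delta$ at the point of $e$ where $\tau=t$.
\end{defn}

The substitution $x\mapsto 1/x$ interchanges the two ends of the annulus, and it
interchanges rising and falling edges. We refer to this as \emph{symmetry}.

\begin{lem} \label{edges}
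\begin{enumerate}
\item[(i)] Over an open interval of regular numbers, $Y$ is a disjoint union of
  annuli of degrees $n_e$, one for each edge $e$ over that interval. In
  particular $\sum_e n_e\leq d$.
\item[(ii)] We have $\delta\geq0$ on $\Gamma$. On an edge with $n_e>0$ we have
  $\delta\leq v(n_e)$.
\item[(iii)] On the annulus of a flat edge $e$ we have
  $\omega=n_e(1+\eta)\,dz/z$, where $\eta$ has no constant term and
  $|\eta|<1$. In particular $\delta=v(n_e)$ on $e$.
\end{enumerate}
\end{lem}

\begin{proof}
On the discs of $Y\setminus V$, and on the annuli with $n_e=0$, the function
$v(x)$ is constant with value in $\tau(V)$. Together with \S\ref{units} this
gives (i). By \eqref{dlog}, the function $\omega/(dz/z)$ has absolute value at
most $1$ and constant term $n_e$, which proves (ii). Being invertible, this
function has a strictly dominant term, whose exponent is $s_e$. This proves
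(iii).
\end{proof}

\subsection{}

For real numbers $u>0$ and $\lambda\geq0$ we put
\[
   N(u):=N_{\lceil u\rceil},\qquad R(\lambda):=\int_\lambda^\infty N(u)\,du.
\]
Note that $N(u)=0$ for $u>k$, and that $R(j)=\sum_{i>j}N_i$ for integers $j$.

\begin{defn}
For $\lambda\geq0$ and regular $t$, the \emph{truncated discriminant} is
\[
    D_\lambda(t):=\sum_{e\text{ over }t}n_e\max(\delta_e(t)-\lambda,0).
\]
For a point $y\in\Gamma$ with $a'<\tau(y)<b'$, we let $\mu_\lambda(y)$ denote
the sum of the outgoing slopes of $\max(\delta-\lambda,0)$ at $y$.
\end{defn}

Put $\kappa(y):=0$ if $y$ is not a vertex. By Proposition \ref{slope} (ii) we
have
\begin{equation} \label{mu}
  \mu_\lambda(y)=\begin{cases}
     0, & \delta(y)<\lambda,\\
     \kappa(y)+\sum_s\max(-s,0), & \delta(y)=\lambda,\\
     \kappa(y), & \delta(y)>\lambda,
  \end{cases}
\end{equation}
where $s$ runs over the outgoing slopes of $\delta$ at $y$. So $\mu_\lambda$ is
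nonnegative and has finite support.

\begin{prop} \label{convex}
\begin{enumerate}
\item[(i)] The function $D_\lambda$ extends to a continuous, convex, piecewise
  affine function on $(a',b')$. At $t$ its slope increases by
  $\sum_{\tau(y)=t}\mu_\lambda(y)$.
\item[(ii)] We have $0\leq D_\lambda\leq R(\lambda)$.
\item[(iii)] If the right slope of $D_\lambda$ at $t$ is at least $m>0$, then
  $b'-t\leq R(\lambda)/m$.
\end{enumerate}
\end{prop}

\begin{proof}
At each point $y$ with $\tau(y)=t$, the sum of the $n_e$ over the incoming
edges equals the sum over the outgoing edges, by Proposition \ref{slope} (i).
Hence $D_\lambda$ is continuous at $t$.

Write $\varphi:=\max(\delta-\lambda,0)$. Along an edge with $n_e>0$, the
derivative of $n_e\varphi$ with respect to $\tau$ is the slope of $\varphi$
with respect to the metric of $\Gamma$. The increase in the slope of
$D_\lambda$ at $t$ is therefore the sum of the slopes of $\varphi$ in all
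directions which leave the subgraph $\tau^{-1}(t)$. Subdivide this subgraph
into segments on which $\varphi$ is affine. In $\sum_y\mu_\lambda(y)$ the
contributions from the two ends of each segment cancel, and precisely the
directions leaving $\tau^{-1}(t)$ remain. This proves (i).

For regular $t$, Lemma \ref{edges} (ii) gives
\[
   D_\lambda(t)\leq\sum_e n_e\max(v(n_e)-\lambda,0)
    =\int_\lambda^\infty\Bigl(\sum_{v(n_e)\geq u}n_e\Bigr)du .
\]
The inner sum is a multiple of $p^{\lceil u\rceil}$ and is at most $d$, so it
is at most $N(u)$. This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

\section{Bounds for the constant} \label{results}

From now on we assume $d\geq p$, so that $k\geq1$. We need two explicit
functions of $p$ and $d$.

\begin{defn}
Put $\epsilon_j:=0$ if $p$ is odd, and $\epsilon_j:=N_1-N_j$ if $p=2$. We set
\begin{align*}
  \beta^-&:=\max_{1\leq j\leq j'\leq k}
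      \Bigl(jN_j+\frac12(j'-j)N_{j'}\Bigr),\\
  \beta^+&:=\max_{1\leq j\leq k}
      \Bigl(jN_j+\frac12\sum_{i>j}N_i+\epsilon_j\Bigr).
\end{align*}
\end{defn}

Our two main theorems say that $\beta^-\leq\beta_p(d)\leq\beta^+$.

\begin{thm} \label{lower}
There is a rational function $x\in\mathbb Q(y)$ of degree at most $d$ which
defines a cover of $A_{(-\beta^-,\infty)}$, and which is not Kummer over any
open interval containing $0$.
\end{thm}

\begin{thm} \label{upper}
Every cover of $A_{(a,b)}$ of degree at most $d$ is Kummer over
$A_{(a+\beta^+,b-\beta^+)}$.
\end{thm}

The following elementary comparison of the two bounds then implies Theorem
\ref{intro}.

\begin{lem} \label{compare}
\begin{enumerate}
\item[(i)] We have $kN_k\leq\beta^-\leq\beta^+\leq kd$. Moreover $\beta^+=kd$
  if and only if $N_k=d$.
\item[(ii)] If $p$ is odd and $k\leq(p+5)/2$, then both $\beta^-$ and $\beta^+$
  are equal to $\max\{kN_k,(k-1)N_{k-1}+\frac12N_k\}$.
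\item[(iii)] Put $r:=\lceil\log_pk\rceil$. Then
  \[
     \beta^-\geq d(k-r-1),\qquad
     \beta^+-\beta^-\leq\frac d2\bigl(\lceil\log_p(2r+2)\rceil+3\bigr).
  \]
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $(N_j)$ is nonincreasing, so $kN_k\leq\beta^-\leq\beta^+$. Since
$jN_j+\epsilon_j\leq jd$, the $j$th term in the definition of $\beta^+$ is at
most
\begin{equation} \label{term}
    jd+\tfrac12(k-j)d.
\end{equation}
Thus $\beta^+\leq kd$, and equality means that $kN_k+\epsilon_k=kd$. This is
equivalent to $N_k=d$, which proves (i).

For (ii), put $F(j):=jN_j+\frac12\sum_{i>j}N_i$. For $0\leq j\leq k-2$ we have
\[
  F(j+1)-F(j)=\tfrac12N_{j+1}-j(N_j-N_{j+1})
   \geq\tfrac12p^k-(k-2)(p-1)p^{k-2}\geq0 .
\]
Hence $\beta^+=\max\{F(k),F(k-1)\}$; for $k=1$ note that $F(0)<F(1)$. The
numbers $F(k)$ and, if $k\geq2$, $F(k-1)$ also occur in the definition of
$\beta^-$, with $j'=k$. This proves (ii).

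For (iii) we use the inequality $N_{k-i}\geq d(1-p^{-i})$, valid for
$0\leq i\leq k$. Since $r<k$, it gives
\[
   \beta^-\geq(k-r)N_{k-r}\geq(k-r)\,d\,(1-1/k)\geq d(k-r-1).
\]
Let $j$ realize the maximum $\beta^+$, and put $L:=k-j$. Comparing with
\eqref{term} we find $L\leq2r+2$. If $L=0$, then
$\beta^+-\beta^-\leq\epsilon_k\leq d$. Otherwise put
$r':=\lceil\log_pL\rceil<L$ and take $j':=k-r'$. We obtain
\[
   \beta^-\geq jN_j+\tfrac12d(L-r'-1),\qquad
   \beta^+\leq jN_j+\tfrac12dL+d,
\]
and (iii) follows.
\end{proof}

\begin{rem}
The two bounds also agree in cases not covered by Lemma \ref{compare}. For
instance, $\beta_2(12)=28$. This is larger than
$\max_{n\leq12}n\,v(n)=24$, the value suggested by the polynomials
$y(1+y)^{n-1}$ of \S\ref{rational}.
\end{rem}

\begin{cor} \label{puiseux}
Let $F\in K[x,y]$ have degree at most $d$ in $y$. Suppose that its leading
coefficient and its discriminant with respect to $y$ have no zero in
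$0<|x|<\rho$. Then all Puiseux series $y(x)$ at $x=0$ with $F(x,y(x))=0$
converge for $0<|x|<\rho\,p^{-\beta^+}$, and in particular for
$0<|x|<\rho\,d^{-d}$. The exponent $\beta^+$ cannot be replaced by a number
smaller than $\beta^-$.
\end{cor}

\begin{proof}
The curve $F=0$ is a cover of the punctured disc of radius $\rho$. By Theorem
\ref{upper} it is Kummer over the smaller punctured disc. On a component
$z^n=x$, the function $y$ is a convergent Laurent series in $z$. Its product
with the leading coefficient of $F$ is integral over $K[x]$, hence bounded near
$z=0$. So $y$ has a finite principal part. These series and their conjugates
under $z\mapsto\zeta z$, $\zeta^n=1$, are all the roots of $F$.

Conversely, if all the Puiseux series converge on a punctured disc of radius at
most $\rho$, they identify the curve $F=0$ with a Kummer cover of that disc.
The last assertion therefore follows from the equations \eqref{example} below,
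which are monic in $y$ once the denominator is cleared.
\end{proof}

We prove Theorem \ref{lower} in Section \ref{examples}. The proof of Theorem
\ref{upper} has two parts. In Section \ref{rising} we show that, away from the
ends, a cover is a disjoint union of flat annuli. In Section \ref{flat} we show
that these annuli are Kummer over the required interval.

\section{Extremal covers} \label{examples}

\subsection{} \label{rational}

Let $n'\leq n\leq d$ be positive multiples of $p$. Put $j:=v(n)$ and
$j':=v(n')$, and assume that either $n'=n$ or $j'>j$. We set $m:=n-n'$ and
$c:=(1-m)/n$, so that $v(c)=-j$. Consider the rational function
\begin{equation} \label{example}
    x=\frac{y(1+y)^{n-1}}{(1-y/c)^{m}},
\end{equation}
which has degree $n$.

\begin{lem} \label{critical}
Every critical value of \eqref{example} other than $0$ and $\infty$ has
valuation $-B$, where
\[
    B:=jn+\tfrac12(j'-j)n'.
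\]
The resulting cover of $A_{(-B,\infty)}$ is not Kummer over any open interval
containing $0$.
\end{lem}

\begin{proof}
If $m=0$, the only critical point in question is $y=-1/n$, and there
$v(x)=-jn=-B$. If $m>0$, the choice of $c$ gives
\[
   \frac{dx}{x}
   =\Bigl(\frac1y+\frac{n-1}{1+y}-\frac{m}{y-c}\Bigr)dy
   =\frac{n'y^2-c}{y(1+y)(y-c)}\,dy .
\]
At the two zeros of the numerator we have $v(y)=-(j+j')/2<v(c)<0$. Hence
\[
   v(x)=n\,v(y)-m\,(v(y)+j)=-\tfrac12n'(j+j')-mj=-B .
\]

Over $(0,\infty)$ the cover contains the two punctured discs $v(y)>0$ and
$v(1+y)>0$. Their degrees are $1$ and $n-1$, so they are its connected
components. Over $(-jn,0)$ it contains the annulus $-j<v(y)<0$, which has
degree $n$, so there it is connected. By Remark \ref{glue} the cover cannot be
Kummer over an open interval containing $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let the pair $i\leq i'$ realize the maximum $\beta^-$, and put $n:=N_i$. If
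$v(n)\geq i'$, take $n':=n$. Then $B\geq i'n\geq\beta^-$. Otherwise take
$n':=N_{i'}$. Then $i\leq j<i'\leq j'$, and
\[
   B-\beta^-=(j-i)\bigl(n-\tfrac12n'\bigr)+\tfrac12(j'-i')n'\geq0 .
\]
In both cases Lemma \ref{critical} gives the result.
\end{proof}

\subsection{}

The examples above are extremal at one end of the annulus. When $p^k$ divides
$d$, the next proposition, with $n=d$, shows that one cover can be extremal at
both ends.

\begin{prop}
Let $n$ be a positive multiple of $p$, and put $B:=n\,v(n)$. There is a cover
of $A_{(-B,B)}$ of degree $n$ which is not Kummer over any nonempty open
subinterval.
\end{prop}

\begin{proof}
Choose an elliptic curve $E/K$ with good ordinary reduction, and a point $P$ of
order $n$ whose reduction also has order $n$. Let $x$ be a function with
divisor $n(P)-n(O)$, scaled so that it has a nonzero reduction $\bar x$. Since
$\bar P$ has order $n$, the function $\bar x$ is not a $p$th power. So
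$d\bar x/\bar x\neq0$. This form has no poles, because $p\mid n$, and therefore
it has no zeros.

On the residue disc of $P$, with parameter $z$ vanishing at $P$, it follows
that
\[
   \frac{dx}{x}=(n+u_1z+u_2z^2+\cdots)\frac{dz}{z},\qquad
   v(u_1)=0,\quad v(u_i)\geq0 .
\]
This form has one zero in the disc. At this zero $v(z)=v(n)$ and $v(x)=B$. In
the same way there is one zero in the residue disc of $O$, at which $v(x)=-B$.
As $dx/x$ has only two zeros on $E$, the map $x$ is a cover of $A_{(-B,B)}$.

Over $(0,B)$ this cover is the annulus $0<v(z)<v(n)$, on whose skeleton
$\delta=v(z)<v(n)$. On a connected Kummer cover of degree $n$, however,
$\delta=v(n)$. The same argument applies over $(-B,0)$, and the proposition
follows.
\end{proof}

\section{Rising edges} \label{rising}

We return to the situation of \S\ref{setup}, and we put
\[
     J:=(a'+\beta^+,\,b'-\beta^+).
\]
By Remark \ref{glue}, Theorem \ref{upper} follows once we know that $Y$ is
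Kummer over $J$ for every choice of $a'$ and $b'$. We may assume that $J$ is
not empty.

For $0<u\leq k$ we set
\[
     G(u):=uN(u)+\tfrac12R(u).
\]
On each interval $(i-1,i]$ this function is affine with slope $N_i/2>0$. Hence
\begin{equation} \label{G}
     G(u)+\epsilon_{\lceil u\rceil}\leq\beta^+\qquad(0<u\leq k).
\end{equation}

The following estimate is the main step of the proof.

\begin{prop} \label{key}
Let $t$ be regular, let $e$ be a rising edge over $t$, and put
$\lambda:=\delta_e(t)$. Suppose that every edge $e'$ over $t$ with
$\delta_{e'}(t)>\lambda$ is flat. Then there is a number $u$ with
$\lambda<u\leq k$ and
\[
     b'-t\leq G(u)-\lambda N(u).
\]
\end{prop}

\begin{proof}
Let $y$ be the terminal vertex of $e$. Put $t_1:=\tau(y)$ and $u:=\delta(y)$.
By Lemma \ref{edges} we have $\lambda<u\leq v(n_e)\leq k$. So $n_e$ is a
multiple of $p^{\lceil u\rceil}$, and $n_e\leq N(u)$. It follows that
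\begin{equation} \label{first}
     t_1-t=\frac{n_e}{s_e}(u-\lambda)\leq(u-\lambda)N(u).
\end{equation}
If $t_1=b'$, this proves the claim.

Suppose $t_1<b'$. Near $t$, only flat edges contribute to $D_u$, so $D_u$ has
slope $0$ there. At $y$, the outgoing slope of $\delta$ along $e$ is $-s_e$. By
\eqref{mu} and \eqref{stable} we get
\[
     \mu_u(y)\geq\kappa(y)+s_e\geq2 .
\]
By Proposition \ref{convex} (i), the right slope of $D_u$ at $t_1$ is therefore
at least $2$. Part (iii) of that proposition gives $b'-t_1\leq R(u)/2$. Adding
\eqref{first} completes the proof.
\end{proof}

\begin{cor} \label{middle}
Every $t\in J$ is regular, and all edges over $J$ are flat.
\end{cor}

\begin{proof}
Let $t\in J$ be regular, and suppose that some edge over $t$ is not flat. Among
these edges choose $e$ with $\delta_e(t)$ maximal. By symmetry we may assume
that $e$ is rising. Proposition \ref{key} and \eqref{G} then give
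$b'-t\leq\beta^+$, contrary to $t\in J$.

So $D_0$ has slope $0$ at every regular number in $J$. A vertex $y$ with
$\tau(y)\in J$ would satisfy $\mu_0(y)\geq\kappa(y)\geq1$, by \eqref{mu} and
Lemma \ref{edges} (ii). This is impossible by Proposition \ref{convex} (i).
\end{proof}

\section{Flat edges} \label{flat}

By Corollary \ref{middle} and Lemma \ref{edges} (i), the part of $Y$ over $J$ is
a disjoint union of annuli belonging to flat edges. The annulus of a flat edge
need not be Kummer near its ends, so it might seem necessary to shrink $J$
further. But this difficulty arises only if $p\mid n_e$. In that case the
different is at least $1$ on the edge, and the term $\lambda N(u)$ in
Proposition \ref{key} forces the edge to extend far enough beyond $J$.

\subsection{}

Let $e$ be a flat edge. We write $n:=n_e$ and $\tau(e)=(t_-,t_+)$. Put $c_e:=0$
if $p\nmid n$, and $c_e:=n/(p-1)$ if $p\mid n$.

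\begin{lem} \label{root}
The annulus of $e$ is a Kummer cover over $(t_-+c_e,\,t_+-c_e)$.
\end{lem}

\begin{proof}
It suffices to write $x$ as a constant times $w^n$, where $w=z(1+g)$ and
$|g|<1$, since such a function $w$ is a coordinate. If $p\nmid n$, we write
$x=cz^n(1+h)$ as in \eqref{unit} and take $w:=z(1+h)^{1/n}$.

Suppose $p\mid n$. Write $\omega=n(1+\eta)\,dz/z$ as in Lemma \ref{edges}
(iii), with $\eta=\sum_{m\neq0}\eta_mz^m$. Each term of $\eta$ has positive
valuation on the whole annulus. Over $(t_-+c_e,t_+-c_e)$, the number $v(z)$ has
distance greater than $1/(p-1)$ from both ends of the edge. There we have, for
$m\geq1$,
\[
   v(\eta_{\pm m}z^{\pm m})>\frac{m}{p-1}\geq v(m)+\frac1{p-1}.
\]
Consequently the function
\[
    w:=z\exp\Bigl(\sum_{m\neq0}\frac{\eta_m}{m}z^m\Bigr)
\]
is analytic on this part of the annulus and has the required form. It satisfies
$n\,dw/w=dx/x$, so $x/w^n$ is constant.
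\end{proof}

\subsection{}

It remains to locate the ends of the edges over $J$.

\begin{lem} \label{ends}
If $e$ lies over $J$, then $b'-t_++c_e\leq\beta^+$.
\end{lem}

\begin{proof}
By Corollary \ref{middle} we have $t_+\geq b'-\beta^+$. So we may assume that
$j:=v(n)\geq1$. If $t_+=b'$, the claim follows from
$c_e\leq n\leq N_1\leq\beta^+$.

Suppose $t_+<b'$, and let $y$ be the terminal vertex of $e$. Then $\delta(y)=j$
by Lemma \ref{edges} (iii), and $\mu_j(y)\geq1$ by \eqref{mu}. Every function
$D_\lambda$ is constant on $J$. By Proposition \ref{convex} (i), it follows
that on $(t_+,b')$ all slopes of all $D_\lambda$ are nonnegative, and all
slopes of $D_j$ are at least $1$.

Let $t\in(t_+,b')$ be regular. Since $D_j$ increases at $t$, some edge $e'$
over $t$ is not flat and has $\delta_{e'}(t)\geq j$. Let $\lambda\geq j$ be the
largest value of $\delta_{e'}(t)$ on an edge which is not flat, and let $S$ be
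the set of such edges at which it is attained. For $\lambda'$ slightly smaller
than $\lambda$, the slope of $D_{\lambda'}$ at $t$ is $\sum_{e'\in S}s_{e'}$.
This sum is nonnegative and its terms are nonzero, so $S$ contains a rising
edge. Proposition \ref{key} now gives a number $u$ with $j<u\leq k$ and
\begin{equation} \label{almost}
    b'-t\leq G(u)-jN(u).
\end{equation}

We claim that
\begin{equation} \label{absorb}
    c_e\leq jN(u)+\epsilon_{\lceil u\rceil}.
\end{equation}
Indeed, $c_e\leq d/(p-1)$ and $N(u)\geq N_k>d/2$. This proves \eqref{absorb}
whenever $j(p-1)\geq2$. In the remaining case $p=2$ and $j=1$, and then
$c_e=n\leq N_1=N(u)+\epsilon_{\lceil u\rceil}$.

From \eqref{almost}, \eqref{absorb} and \eqref{G} we obtain
$b'-t+c_e\leq\beta^+$. Letting $t$ tend to $t_+$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $e$ be an edge over $J$. By Lemma \ref{ends} and symmetry we have
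$J\subset(t_-+c_e,\,t_+-c_e)$. By Lemma \ref{root}, the annulus of $e$ is
Kummer over $J$. These annuli make up the part of $Y$ over $J$, so $Y$ is
Kummer over $J$. As explained at the beginning of Section \ref{rising}, this
proves the theorem.
\end{proof}

\end{document}
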